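\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\dr}{\partial_r}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Classification of\\ Steady Radiational Gaseous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of X.~Liu's theorem on radiational gaseous stars in equilibrium. Regular steady states of a given mass exist exactly when $1/6<\epsilon K<1$. They are spherically symmetric, form one scaling family up to translation, and degenerate at explicit rates on the vacuum boundary. The proof rests on three identities: the curl of the hydrostatic equation, a balance of forces between parallel segments, and the derivative of a Pohozaev function of one variable. No result on polytropic stars is assumed.
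\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problems}

In the model of Liu \cite{Liu}, a star at rest is an ideal gas with density $\rho$, temperature $\theta$ and gravitational potential $\psi$, governed by
\begin{equation}\label{sys}
\begin{cases}
\nabla(K\rho\theta)=-\rho\nabla\psi & x\in\Omega,\\
-\Delta\theta=\epsilon\rho & x\in\Omega,\\
\Delta\psi=\rho & x\in\R^3.
\end{cases}
\end{equation}
Here $K>0$ is the gas constant, $\epsilon>0$ is the rate of energy generation, and the region $\Omega=\{\rho>0\}$ is unknown. One prescribes
\begin{equation}\label{bc}
\int_\Omega\rho\,dx=M>0,\qquad \theta|_{\partial\Omega}=0,\qquad \lim_{|x|\to\infty}\psi=0.
\end{equation}
Three questions arise:
\begin{enumerate}
\item for which $\epsilon$ and $K$ is there a solution with $\Omega$ bounded;
\item what are all such solutions;
\item how do $\rho$ and $\theta$ vanish on $\partial\Omega$?
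\end{enumerate}
They are answered by the main theorem on equilibria in \cite[Theorem 2.1]{Liu}, which we reprove in full. The results of \cite{Liu} on the time-dependent problem are separate and are not treated here.

\subsection{Reviews of Related Works}

The proof in \cite{Liu}, the only earlier one we know, starts with a lemma that follows level curves of $\rho$ toward the boundary and shows that $\nabla\psi$ is normal to $\partial\Omega$. Two integral arguments then exclude $\epsilon K\ge1$ and $\epsilon K\le1/6$. A third gives $\nabla(\theta+\epsilon\psi)=0$, which reduces \eqref{sys} to the polytropic system
\[
\nabla(\tilde K\rho^\gamma)=-\rho\nabla\psi,\qquad \Delta\psi=\rho,\qquad \gamma=1/(1-\epsilon K).
\]
Symmetry and existence for this system are quoted from the literature, and $\gamma=4/3$ is handled as a special case. We keep Liu's reduction. We also use the observation, credited in \cite[Remark 1]{Liu} to YanYan Li, that the maximum principle can replace the third integral argument.

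The spherical symmetry of static fluids goes back to Lichtenstein \cite{Lic}, who studied the midpoints of parallel chords. It is now usually proved by moving planes \cite{GNN,Fra}; see \cite{AES} for an account. Carrillo, Hittmeir, Volzone and Yao \cite{CHVY} prove symmetry for general attractive kernels by continuous Steiner symmetrization. They deform the density, slowing down its low level sets, and compare two estimates of the change in energy. Their argument is the closest to our Lemma \ref{lm:sym}. From it we borrow the decomposition of the density into parallel segments and the sign of the interaction between two segments.

That the Lane--Emden function of index $\alpha$ has a zero exactly when $\alpha<5$ is classical \cite[Chapter IV]{Cha}. Our proof of this fact is a version of the standard one based on Pohozaev's identity \cite{Poh,KNY}. The boundary estimates in \cite{Liu} are modelled on those of Jang \cite{Jang}.

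\subsection{Methodology and Results}

Two steps account for most of the simplification.

First, the hydrostatic equation says that $\theta^{-1}\nabla\psi$ is a gradient, so $\nabla\theta\times\nabla\psi=0$. Taking the curl is a classical device in hydrostatics (see \cite[Section 3.1]{AES}). Its advantage here is that the resulting identity extends continuously to the vacuum boundary. This replaces the level curve lemma and gives $\rho=A\theta^\alpha$ for \emph{every} value of $\epsilon K$, so no separate integral arguments for non-existence are needed.

Second, symmetry follows from one integration. Each segment in the decomposition of $\rho$ feels no net force along its own direction. We multiply this balance by the midpoint of the segment and sum over all segments. By the law of action and reaction, the result is a sum of nonnegative terms, which vanishes only if all midpoints lie in one plane. There is no moving plane, deformation or energy estimate. The conclusion of this step is known, but we know no reference for this form of the argument.

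What remains is one ordinary differential equation. We rescale its solution directly, so $\gamma=4/3$ needs no special treatment.

Section \ref{sec:main} states the theorem and proves two preliminary lemmas. Section \ref{sec:steady} proves the theorem.

\section{Main Theorem and Preliminaries}\label{sec:main}

We write $\vec n$ for the outer unit normal, extend $\rho$ by zero outside $\Omega$, and set
\[
\alpha=\frac{1-\epsilon K}{\epsilon K}.
\]
Thus $1/6<\epsilon K<1$ is the same as $0<\alpha<5$. The notation $f\lesssim g$ means $f\le Cg$, where $C$ may depend on the solution and on the order of differentiation. The class of solutions is that of \cite[Definition 1]{Liu}.

\begin{df}\label{def}
A solution $(\rho,\theta,\Omega)$ of \eqref{sys}, \eqref{bc} is \emph{regular} if
\begin{itemize}
\item $\Omega$ is a bounded domain with $C^2$ boundary, containing the origin and star-shaped about it;
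\item $\theta\in C^2(\bar\Omega)$ and $\rho\in C^1(\Omega)\cap C(\bar\Omega)$;
\item $\rho,\theta>0$ in $\Omega$ and $\rho=\theta=0$ on $\partial\Omega$.
\end{itemize}
\end{df}

\begin{thm}\label{thm}
Let $M>0$. A regular solution exists if and only if $1/6<\epsilon K<1$. In that case, let $U$ be the function of Lemma \ref{lm:LE}, let $R$ be its zero, and put
\[
\kappa=\epsilon M\Big/\Big(4\pi\int_0^R r^2U^\alpha\,dr\Big).
\]
The regular solutions are exactly
\begin{equation}\label{family}
\theta=\kappa s\,U(s|x-x_0|),\qquad
\rho=\frac{\kappa s^3}{\epsilon}\,U^\alpha(s|x-x_0|),\qquad
\Omega=B_{R/s}(x_0),
\end{equation}
with $s>0$ and $|x_0|<R/s$. In particular, they are infinite in number, self-similar and spherically symmetric. Each satisfies
\begin{equation}\label{vacuum}
-\infty<\nabla_{\vec n}\,\rho^{\frac{\epsilon K}{1-\epsilon K}},\ \nabla_{\vec n}\,\theta\le -C<0\qquad\text{on }\partial\Omega,
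\end{equation}
and, near $\partial\Omega$, for every integer $k\ge1$ and with $r=|x-x_0|$,
\begin{equation}\label{higher}
|\dr^k\rho|\lesssim\rho^{\frac{1-(1+k)\epsilon K}{1-\epsilon K}},\qquad
|\dr^k\theta|\lesssim 1+\theta^{\frac{1-\epsilon K}{\epsilon K}-k+2}.
\end{equation}
\end{thm}

Besides Picard's theorem and the maximum principle for harmonic functions, the proof uses two textbook facts \cite[Lemmas 3.4, 4.1 and 4.2]{GT}.
\begin{itemize}
\item If $\rho\in C_c(\R^3)$, the solution of $\Delta\psi=\rho$ that vanishes at infinity is the Newtonian potential $\psi(x)=-\frac1{4\pi}\int\rho(y)|x-y|^{-1}dy$. It is $C^1$ on $\R^3$, with gradient given by differentiation under the integral, and it is $C^2$ on any open set where $\rho$ is $C^1$.
\item (Hopf's lemma.) If $\partial\Omega$ is $C^2$ and $\theta\in C^2(\bar\Omega)$ is positive and superharmonic in $\Omega$ and zero on $\partial\Omega$, then $\nabla_{\vec n}\theta<0$ on $\partial\Omega$.
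\end{itemize}

The first lemma supplies the symmetry.

\begin{lm}[Balance of Midpoints]\label{lm:sym}
Let $\rho\in C_c(\R^3)$ be nonnegative and not identically zero, with Newtonian potential $\psi$. Suppose that on each component of $\{\rho>0\}$, $\psi$ is a function of $\rho$. Then $\rho$ is a nonincreasing function of the distance to its centre of mass.
\end{lm}

\begin{proof}
Write $x=(x_1,x')$ and consider the bounded open set
\[
D=\{(x,t):0<t<\rho(x)\}\subset\R^4 .
\]
For each $x'$ and $t>0$, the section $\{x_1:\rho(x_1,x')>t\}$ is a countable union of disjoint open intervals, which we call the \emph{rods} over $(x',t)$. A rod $I$ has midpoint $m_I$ and half-length $\ell_I$. For $(x,t)\in D$, let $m(x,t)$ be the midpoint of the rod containing $x_1$. The function $m$ is bounded. It is Borel, because $D$ is open and so the endpoints of that rod are semicontinuous in $(x,t)$.

At both ends of a rod $I$ we have $\rho=t$, so $\psi$ takes the same value there and $\int_I\partial_1\psi\,dx_1=0$. Since $m$ is constant on each rod, Fubini's theorem gives $\int_Dm\,\partial_1\psi\,dx\,dt=0$. Insert
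\[
4\pi\,\partial_1\psi(x)=\int_D\frac{x_1-y_1}{|x-y|^3}\,dy\,d\tau
\]
and antisymmetrize in $(x,t)$ and $(y,\tau)$. All integrals converge absolutely, since $|x|^{-2}$ is locally integrable in $\R^3$. We obtain
\begin{equation}\label{balance}
\begin{aligned}
0&=\int_D\int_D\bigl(m(x,t)-m(y,\tau)\bigr)\frac{x_1-y_1}{|x-y|^3}\,dy\,d\tau\,dx\,dt\\
&=\int\sum_{I,J}(m_I-m_J)\,F_{IJ}\;dx'\,dt\,dy'\,d\tau ,
\end{aligned}
\end{equation}
where $I$ and $J$ run over the rods over $(x',t)$ and $(y',\tau)$ respectively, and
\[
F_{IJ}=\int_I\int_J\frac{x_1-y_1}{|x-y|^3}\,dy_1\,dx_1 .
\]

We claim that $F_{IJ}$ has the sign of $h=m_I-m_J$ whenever $d=|x'-y'|>0$. Performing the inner integration gives
\[
F_{IJ}=\int_{h-\ell_I}^{h+\ell_I}g(z)\,dz,\qquad
g(z)=\frac1{\sqrt{d^2+(z-\ell_J)^2}}-\frac1{\sqrt{d^2+(z+\ell_J)^2}} .
\]
The function $g$ is odd, and positive for $z>0$. Hence $F_{IJ}$ is odd in $h$, and for $h>0$ it equals $\int_{|h-\ell_I|}^{h+\ell_I}g\,dz>0$. This proves the claim.

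Every term in \eqref{balance} is therefore nonnegative, and so, for almost every $(x',t,y',\tau)$, we have $m_I=m_J$ for all $I,J$. By Fubini's theorem we can fix one rod $J$ such that, for almost every $(x',t)$, all rods over $(x',t)$ have midpoint $m_J$. Such a section is empty or a single interval centred at $m_J$. Integrating its indicator function in $t$ shows that $\rho(x_1,x')$ is a nonincreasing function of $|x_1-m_J|$, for almost every $x'$ and then, by continuity, for all $x'$.

The plane of symmetry $\{x_1=m_J\}$ contains the centre of mass $x_0$, and the $x_1$-direction was arbitrary. So $\rho$ is symmetric about every plane through $x_0$ and is nonincreasing along rays from $x_0$. Any two points equidistant from $x_0$ are exchanged by reflection in such a plane, and the lemma follows.
\end{proof}

The second lemma supplies the profile.

\begin{lm}[The Lane--Emden Function]\label{lm:LE}
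For $\alpha>0$, the problem
\begin{equation}\label{LE}
U''+\frac2rU'+U^\alpha=0,\qquad U(0)=1,\quad U'(0)=0
\end{equation}
has a unique maximal positive solution, defined on $[0,R)$ with $0<R\le\infty$. One has $R<\infty$ if and only if $\alpha<5$. In that case $U(|x|)\in C^2(\bar B_R)$, $U(R)=0$ and $U'(R)<0$.
\end{lm}

\begin{proof}
The problem is equivalent to
\[
U(r)=1-\int_0^r\sigma\Big(1-\frac\sigma r\Big)U^\alpha(\sigma)\,d\sigma .
\]
For small $\delta$, the right side is a contraction on $\{U\in C([0,\delta]):\frac12\le U\le1\}$. For $r>0$, Picard's theorem continues the solution uniquely while it stays positive. Differentiation gives
\begin{equation}\label{slope}
-\frac{U'(r)}r=\int_0^1\sigma^2U^\alpha(\sigma r)\,d\sigma .
\end{equation}
Thus $U$ decreases and $\frac13U^\alpha\le -U'/r\le\frac13$. By \eqref{slope} and \eqref{LE}, both $U'/r$ and $U''$ tend to $-\frac13$ at $0$, so $U(|x|)$ is $C^2$ at the origin. If $R<\infty$, the same equations show that $U,U',U''$ have limits at $R$, with $U'(R)<0$, and maximality forces $U(R)=0$.

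Equation \eqref{LE} can be written as $(r^2U')'=-r^2U^\alpha$ or as $(rU)''=-rU^\alpha$. Hence
\[
Q=r^2U'\,(rU)'+\frac{2}{\alpha+1}r^3U^{\alpha+1}
\quad\text{satisfies}\quad
Q(0)=0,\quad Q'=\frac{5-\alpha}{\alpha+1}\,r^2U^{\alpha+1}.
\]
If $R<\infty$, then $Q(R)=R^3U'(R)^2>0$, so $\alpha<5$.

Now suppose that $\alpha<5$ and $R=\infty$. The function $rU$ is positive and concave on $(0,\infty)$, so $(rU)'\ge0$. Therefore
\[
r^2U^\alpha\le-3rU'\le3U\le3,
\]
and in particular $U\to0$ as $r\to\infty$. The first term of $Q$ is nonpositive, so
\[
Q\le2r^3U^{\alpha+1}=2\,(r^2U^{\alpha-1})^{3/2}\,U^{(5-\alpha)/2}\le2\cdot3^{3/2}\,U^{(5-\alpha)/2}\longrightarrow0 .
\]
This is impossible, since $Q$ increases strictly from $Q(0)=0$.
\end{proof}

\section{The Steady States}\label{sec:steady}

We begin with the reduction, which places no restriction on $\epsilon K$.

\begin{lm}[Reduction]\label{lm:red}
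For every regular solution there are constants $c$ and $A>0$ such that
\begin{equation}\label{red}
\theta+\epsilon\psi=c,\qquad \rho=A\theta^\alpha\qquad\text{in }\Omega .
\end{equation}
\end{lm}

\begin{proof}
Divide the first equation of \eqref{sys} by $\rho\theta$:
\begin{equation}\label{log}
\theta^{-1}\nabla\psi=-K\nabla\log(\rho\theta).
\end{equation}
The left side is a $C^1$ field in $\Omega$, and it is a gradient. Its curl vanishes, that is,
\begin{equation}\label{curl}
\nabla\theta\times\nabla\psi=0 .
\end{equation}
By continuity \eqref{curl} holds on $\partial\Omega$ as well. There $\nabla\theta$ is normal, and it is nonzero by Hopf's lemma. Hence $\nabla\psi$ is normal too, and $\psi$ is locally constant on $\partial\Omega$.

The boundary is connected. Indeed, $x\mapsto x/|x|$ maps the compact set $\partial\Omega$ continuously onto the unit sphere, and each fibre is a point or a segment because $\Omega$ and $\bar\Omega$ are star-shaped. A separation of $\partial\Omega$ would thus separate the sphere.

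So $\theta+\epsilon\psi$ is constant on $\partial\Omega$. It is harmonic in $\Omega$ by \eqref{sys}, hence constant in $\Omega$. Now \eqref{log} reads $\nabla\log\theta=\epsilon K\,\nabla\log(\rho\theta)$, which integrates to $\rho=A\theta^\alpha$.
\end{proof}

\subsection{Non-Existence for Large and Small $\epsilon K$}

\begin{lm}\label{lm:nec}
If a regular solution exists, then $1/6<\epsilon K<1$ and the solution has the form \eqref{family}.
\end{lm}

\begin{proof}
Both $\rho=A\theta^\alpha$ and $\theta$ tend to zero at $\partial\Omega$, so $\alpha>0$. By \eqref{red}, $\theta$ and $\psi$ are then functions of $\rho$ in $\Omega$. Lemma \ref{lm:sym} shows that $\Omega$ is a ball $B_L(x_0)$ and that $\rho$ and $\theta$ are radial about $x_0$.

Put $a=\theta(x_0)$ and $s=(\epsilon Aa^{\alpha-1})^{1/2}$. Since $-\Delta\theta=\epsilon A\theta^\alpha$, the function $a^{-1}\theta$, written in the variable $s|x-x_0|$, is a positive solution of \eqref{LE} on $[0,sL)$ that vanishes at $sL$. By Lemma \ref{lm:LE} it equals $U$, we have $R=sL<\infty$, and $\alpha<5$. Thus
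\[
\theta=aU(s|x-x_0|),\qquad \rho=\frac{as^2}{\epsilon}U^\alpha(s|x-x_0|),\qquad
M=\frac{4\pi a}{\epsilon s}\int_0^Rr^2U^\alpha\,dr .
\]
The last equation says that $a=\kappa s$. Finally, $|x_0|<R/s$ because $0\in\Omega$.
\end{proof}

\subsection{Existence and Boundary Behaviour}

\begin{lm}\label{lm:suf}
If $1/6<\epsilon K<1$, then \eqref{family} is a regular solution for every $s>0$ and $|x_0|<R/s$.
\end{lm}

\begin{proof}
Let $\psi$ be the Newtonian potential of $\rho$. Lemma \ref{lm:LE} gives the properties listed in Definition \ref{def} and the equation $-\Delta\theta=\epsilon\rho$. The choice of $\kappa$ gives mass $M$. The function $\theta+\epsilon\psi$ is radial and harmonic in the ball $\Omega$, so it is constant there. Since $\rho$ is a constant multiple of $\theta^\alpha$ and $K(\alpha+1)=1/\epsilon$,
\[
\nabla(K\rho\theta)=K(\alpha+1)\rho\nabla\theta=\epsilon^{-1}\rho\nabla\theta=-\rho\nabla\psi .\qedhere
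\]
\end{proof}

\begin{lm}\label{lm:bdry}
The solutions \eqref{family} satisfy \eqref{vacuum} and \eqref{higher}.
\end{lm}

\begin{proof}
Both $\theta$ and $\rho^{1/\alpha}$ are positive multiples of $U(sr)$, so \eqref{vacuum} follows from $-\infty<U'(R)<0$. The exponent of $\rho$ in \eqref{higher} is $1-k/\alpha$. It therefore remains to show that, on $[R/2,R)$,
\begin{equation}\label{Uk}
|\dr^kU^\alpha|\lesssim U^{\alpha-k},\qquad |\dr^kU|\lesssim1+U^{\alpha-k+2}.
\end{equation}

Let $\mathcal A$ be the algebra of polynomials in $1/r$, $U$, $U'$ and $U^\alpha$. Its elements are bounded on $[R/2,R)$. By \eqref{LE}, the derivation $U\dr$ maps each of the four generators into $\mathcal A$, so it preserves $\mathcal A$. For $f\in\mathcal A$ and real $\beta$,
\[
\dr(U^\beta f)=U^{\beta-1}(\beta U'f+Uf')\in U^{\beta-1}\mathcal A .
\]
By induction $\dr^kU^\alpha\in U^{\alpha-k}\mathcal A$, which is the first bound.

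Since $(rU)''=-rU^\alpha$ and $U\le1$, it follows that $|\dr^j(rU)|\lesssim U^{\alpha-j+2}$ for $j\ge2$. For $j=0,1$ these derivatives are bounded. Leibniz's rule applied to $U=r^{-1}\cdot rU$ gives the second bound.
\end{proof}

Lemmas \ref{lm:nec}, \ref{lm:suf} and \ref{lm:bdry} together prove Theorem \ref{thm}.

\begin{rmk}
At the cost of Sard's theorem and the Jordan--Brouwer theorem, the geometric assumptions in Definition \ref{def} can be dropped. Let $\Omega$ be any bounded open set, and require only $\theta\in C^2(\Omega)\cap C(\bar\Omega)$, with the other conditions on $\rho,\theta$ unchanged. Then Theorem \ref{thm} holds with $x_0$ arbitrary.

To see this, note that interior Schauder estimates for the two Poisson equations, alternated with \eqref{log}, make $\rho,\theta,\psi$ smooth in $\Omega$. Fix a component $\Omega_0$. Let $P=K\rho\theta$ in $\Omega_0$ and $P=0$ elsewhere, and take a regular value $t\in(0,\max P)$. The set $\{P=t\}$ consists of finitely many smooth closed connected surfaces. Choose one, $\Sigma$, that encloses no other, and let $G$ be the domain it encloses.

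On $\Sigma$, the field $\nabla\psi=-\nabla P/\rho$ is normal and nonzero. Its outward flux is $\int_G\rho\ge0$, so it points outward. Hence $P>t$ just inside $\Sigma$, and so throughout $G$, which gives $\bar G\subset\Omega_0$. By \eqref{curl}, $\nabla\theta$ is also normal to $\Sigma$. The harmonic function $\theta+\epsilon\psi$ is therefore constant on $\Sigma$, in $G$, and by analyticity in $\Omega_0$. Thus \eqref{red} holds on each component, with constants that may depend on the component. This is all that Lemma \ref{lm:sym} requires, and the proof of Lemma \ref{lm:nec} goes through.
\end{rmk}

\end{document}
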